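# Sharp homotopy ranges for diagonal complements in symmetric products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B^d(X,n)\subset SP^nX$ be the space of unordered $n$-tuples in a polyhedron $X$ with all multiplicities at most $d$. Kallel and Saihi stated that the inclusion induces isomorphisms on $\pi_i$ for $i\le 2d-2$. We find the optimal range in terms of $d$, $n$ and the depth of $X$. It is governed by digit sums in prime bases, and in depth at least 3 it exceeds $2d-2$ exactly when $d+1$ is not a prime power. We determine the first nonzero relative homotopy group for every orientable PL manifold of dimension at least 2. For polyhedra without local cut points, other than surfaces, we compute $\pi_{2d-1}B^d(X,n)$ for $n\ge d+2$. We also show that the range $2d-2$ can fail when $X$ has local cut points, and we give its sharp replacement.

## 1. Introduction

A *complex* means a connected, locally finite, finite-dimensional simplicial complex other than a point. Points of $SP^nX=X^n/\mathfrak S_n$ are written $\sum n_ix_i$ with the $x_i$ distinct. Let $B^d(X,n)$ be the open subspace where all $n_i\le d$, and let $\Delta^d(X,n)$ be its preimage in $X^n$. Except in Theorem E we assume $2\le d<n$. Put
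$$c(X,d,n)=\min\{i:\pi_i(SP^nX,B^d(X,n))\ne0\}\in\mathbb N\cup\{\infty\}.$$
The inclusion is then an isomorphism on $\pi_i$ for $i\le c-2$ and is onto for $i=c-1$.

### Previous results

Kallel and Saihi [KS, Theorem 1.1] state that for every finite complex
$$\pi_iB^d(X,n)\cong\pi_iSP^nX\qquad(i\le 2d-2).\tag{1}$$
This is the range given by $c\ge 2d$. It is sharp for the plane, since $B^d(\mathbb R^2,d+1)\simeq S^{2d-1}$. Their Theorem 1.2 states that $\pi_i\Delta^d(X,n)\cong\pi_i(X)^n$ for $i\le md-2$, provided $m\ge2$ and every point has arbitrarily small $(m-2)$-connected punctured neighbourhoods.

I know of no later improvement of either range. Related work treats homological stability on manifolds [KM] and discrete models on graphs [AG]. For $X=\mathbb R^m$ with $n=d+1$ or $n\to\infty$, the exact connectivity can be extracted from Nakaoka's calculation [N], using the suspension formula of [KK] or the scanning theorem of [K1] respectively. No novelty is claimed for those two cases.

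### New results

The *depth* of $X$ is the least $i$ such that $H_i(X,X-x;\mathbb Z)\neq0$ for some $x$. An $m$-manifold has depth $m$. The *valence* of $x$ is the number of components of a punctured conical neighbourhood of $x$. A *local cut point* is a point of valence at least 2. Thus $X$ has depth at least 2 exactly when it has no local cut points.

For a prime $p$, let $s_p(j)$ be the sum of the base-$p$ digits of $j$, and let $t_p(j)$ be the number of nonzero digits. Put $s(j)=\min_p s_p(j)$. For $j\geq 2$ we have $s(j)=1$ exactly when $j$ is a prime power. For $m,j\ge2$ define
$$\lambda_m(j)=2(j-1)+(m-2)(s(j)-1),$$
$$\mu_m(j)=\begin{cases}\lambda_m(j),&m\text{ even},\\[2pt] 2(j-1)+\min\limits_{p\mid j(j-1)}\big[(m-2)(s_p(j)-1)+s_p(j)-t_p(j)\big],&m\text{ odd},\end{cases}$$
$$\kappa_m(j)=\min\{\mu_m(j),\ \lambda_m(j)+1\}.$$
So $\kappa_m(j)$ is $\lambda_m(j)$ or $\lambda_m(j)+1$, and it is $\lambda_m(j)$ when $m$ is even.

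**Theorem A (optimal range).** *If $X$ is a complex of depth at least $m\ge2$, then*
$$c(X,d,n)\ \ge\ \min_{d<j\le n}\kappa_m(j).$$
*For every $m,d,n$, equality holds for some contractible finite complex of depth $m$.*

For $m\ge3$ this improves (1) whenever $d+1$ is not a prime power. Even for fixed $m\geq 3$, the gain exceeds any given constant for all $d$ outside a set of density zero, uniformly in $n$ (Remark 5.1).

**Theorem B (manifolds).** *Let $M$ be a connected orientable PL manifold without boundary, of dimension $m\ge2$. Then*
$$c(M,d,n)=e:=\min_{d<j\le n}\mu_m(j).$$
*With $G_j=\tilde H_{e+m}(SP^jS^m/SP^{j-1}S^m;\mathbb Z)$ and $H=H_1(M;\mathbb Z)$,*
$$\pi_e(SP^nM,B^d(M,n))\ \cong\ \bigoplus_{d<j<n}G_j\ \oplus\bigoplus_{H/nH}G_n .$$

**Theorem C (the next homotopy group).** *Let $X$ be a complex without local cut points which is not a surface, with or without boundary.*

1. *If $d+1$ is not a prime power, then $\pi_iB^d(X,n)\to\pi_iSP^nX$ is an isomorphism for $i\le 2d-1$.*
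2. *If $d+1$ is a power of a prime $p$, this map is an isomorphism for $i\le 2d-2$ and is not injective for $i=2d-1$. If moreover $n\ge d+2$ or $H_1(X)=0$, then*
$$\pi_{2d-1}B^d(X,n)\cong\pi_{2d-1}SP^nX\oplus\mathbb Z/p .$$
3. *Let $q=p^h$ be the least prime power greater than $d$. If $n>q$ and $X$ has depth greater than $2(q-d)$, the map is an isomorphism for $i\le 2q-4$, and*
$$\pi_{2q-3}B^d(X,n)\cong\pi_{2q-3}SP^nX\oplus\mathbb Z/p .$$

For simply connected $X$ one has $\pi_iSP^nX\cong\tilde H_i(X)$ for $i\le 2n$ [KT], so the groups in Theorem C are then explicit.

For example, (1) says that $B^5(\mathbb R^m,n)$ is 8-connected. In fact $B^5(\mathbb R^m,6)$ is exactly $(m+6)$-connected for $m\geq 2$. For $m\ge5$ and $n\ge7$, the space $B^5(\mathbb R^m,n)$ is 10-connected with $\pi_{11}=\mathbb Z/7$.

**Theorem D (local cut points).** *Let $X$ be any complex.*

1. *We have $c(X,d,n)\ge d+1$, with equality if and only if some point has valence at least $d+2$.*
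2. *If all valences are at most $v$, where $v\ge3$, then $c(X,d,n)\ge\max\{d+1,\,2d+3-v\}$. Equality holds for the cone on the disjoint union of a circle and $v-1$ points.*
3. *If $X$ is a graph with all valences at most $d+1$, then $B^d(X,n)\to SP^nX$ is a homotopy equivalence.*

So (1) is true when all valences are at most 3. **As stated for all finite complexes, (1) is false for every $n>d\ge2$.** Example 5.2 checks the smallest counterexample independently. No result of [KS] is used in our proofs.

**Theorem E (ordered case).** *If $X$ is a complex of depth at least $m\ge1$ and $d\ge1$, then $(X^n,\Delta^d(X,n))$ is $(md-1)$-connected.*

This replaces the homotopical hypothesis of [KS, Theorem 1.2] by a homological one. For the suspension of a non-simply-connected homology $(m-1)$-sphere, $m\geq 4$, the range rises from $2d-2$ to $md-2$.

The method is to remove the diagonal one stratum at a time and compute the homology of each normal link. Bounding connectivity by links is the standard idea behind homotopical depth; see [E].

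## 2. Reduction to links

Homology is integral unless stated otherwise. Write $CN$ for the open cone on a compact polyhedron $N$, with vertex $o$. We set $C\emptyset=\{o\}$ and $\tilde H_{-1}(\emptyset)=\mathbb Z$. Recall that $CN\times CN'\cong C(N*N')$.

We use the gluing theorem [tD, §6.7]: a map between spaces covered by two open sets is $k$-connected if it respects the covers and is $k$-connected on both pieces and on their intersection.

**Lemma 2.1.** *Let $S$ be closed in a metrizable space $E$, and let $e\ge1$. Suppose that each point of $S$ has an open neighbourhood $W$ with*
$$(W,W\cap S)\cong(\mathbb R^K\times CN,\ \mathbb R^K\times o)$$
*for some $K$ and some $(e-2)$-connected $N$. Then $(E,E-S)$ is $(e-1)$-connected, and*
$$H_e(E,E-S)\cong H_0(S;\mathcal G),$$
*where $\mathcal G$ is the local system with stalks $H_e(W,W-S)\cong\tilde H_{e-1}(N)$.*

*Proof.* For $O$ open in $S$, let $E_O=(E-S)\cup O$, an open subset of $E$. We prove both assertions for $(E_O,E-S)$.

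Suppose first that $O$ lies in one neighbourhood $W$. Then $E_O$ is the union of the open sets $E-S$ and $O\times CN$, which meet in $O\times(CN-o)$. The pair $(CN,CN-o)$ is $(e-1)$-connected, so $(E_O,E-S)$ is too. Excision and the Künneth theorem give
$$H_e(E_O,E-S)=H_0(O)\otimes\tilde H_{e-1}(N).$$
In particular, inclusions of small connected open sets induce isomorphisms on these groups. This defines $\mathcal G$ and a natural map $H_0(O;\mathcal G)\to H_e(E_O,E-S)$ for every $O$.

If the assertions hold for $O$, $O'$ and $O\cap O'$, they hold for $O\cup O'$, by the gluing theorem and Mayer–Vietoris. By induction they hold whenever $O$ is covered by finitely many of the neighbourhoods. A direct limit finishes the proof. ∎

In this section and in §4, $X$ is one of the following stratified spaces:

- a complex, stratified by its open simplices;
- a connected open subset of a complex, with the induced stratification;
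- a connected PL manifold without boundary, of positive dimension, regarded as one stratum.

A point of a $k$-dimensional stratum $\sigma$ has arbitrarily small open neighbourhoods $V\cong\mathbb R^k\times CL$, which we call *charts*. Here $L$ is the link of $\sigma$, we have $V\cap\sigma=\mathbb R^k\times o$, and the rest of $V$ lies in strata of larger dimension. Splitting off the centre of mass in $(\mathbb R^k)^j$ gives
$$SP^jV\cong\mathbb R^k\times CN_{\sigma,j},\qquad N_{\sigma,j}=\big(S^{k(j-1)-1}*L^{*j}\big)/\mathfrak S_j .\tag{2}$$
The axis $\mathbb R^k\times o$ consists of the points $jx$ with $x\in V\cap\sigma$. Define
$$\varepsilon(\sigma,j)=\min\{i:\tilde H_{i-1}(N_{\sigma,j})\ne0\}\in\{0,1,\dots,\infty\}.$$

Let $Y_\sigma\simeq\Sigma^{k+1}L$ be the one-point compactification of $V$. It is connected, and $\tilde H_*(Y_\sigma)=H_*(X,X-x)$ for $x\in\sigma$. For a pointed space $Y$ put $\overline{SP}^jY=Y^{\wedge j}/\mathfrak S_j=SP^jY/SP^{j-1}Y$. Compactifying (2) gives
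$$\tilde H_{i-1}(N_{\sigma,j})\cong\tilde H_{i+k}(\overline{SP}^jY_\sigma).\tag{3}$$

**Lemma 2.2.** *For $j\ge3$, the space $N_{\sigma,j}$ is nonempty and simply connected.*

*Proof.* By Armstrong's theorem [Ar], the quotient of a simply connected compact polyhedron by a finite group is simply connected if the group is generated by elements having fixed points.

If $L\ne\emptyset$, the join in (2) has at least three nonempty factors, so it is simply connected. The group fixes the diagonal points of $L^{*j}$.

If $L=\emptyset$ and $k\ge2$, the join is a sphere of dimension at least 3, and every transposition has a fixed point.

If $L=\emptyset$ and $k=1$, the quotient is $\{x_1\le\dots\le x_j,\ \sum x_i=0,\ |x|=1\}$, which is a simplex. The case $L=\emptyset$, $k=0$ does not occur. ∎

**Proposition 2.3.** *Let $W\subset SP^nX$ be open. Suppose that $\varepsilon(\sigma,j)\ge e$ for every stratum $\sigma$ and every $j>d$ occurring as a multiplicity in $W$. Then $(W,W\cap B^d(X,n))$ is $(e-1)$-connected.*

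*Proof.* For $\xi=\sum_{i=1}^l n_ix_i$ with $x_i\in\sigma_i$, define the rank $\rho(\xi)=\sum_i(\dim\sigma_i+1)$. Put
$$P_r=\{\xi\in W:\ \xi\in B^d(X,n)\text{ or }\rho(\xi)\ge r\},\qquad S_r=P_r-P_{r+1}.$$
Then $P_0=W$, and $P_r=W\cap B^d(X,n)$ for large $r$.

Small disjoint charts $V_i$ at the $x_i$ give a neighbourhood of $\xi$:
$$W_\xi=\prod_iSP^{n_i}V_i\cong\mathbb R^K\times CN_\xi,\qquad N_\xi=N_{\sigma_1,n_1}*\dots*N_{\sigma_l,n_l}.$$
Points on its axis have the same multiplicities and rank as $\xi$. All its other points have larger rank. Hence each $P_r$ is open and $S_r$ is closed in $P_r$. For $\xi\in S_r$ we have $W_\xi\subset P_r$, and $W_\xi\cap S_r$ is the axis.

For $\xi\in S_r$, some $n_i$ exceeds $d\ge2$. So $N_\xi$ is simply connected by Lemma 2.2. The Künneth theorem for joins gives
$$\tilde H_{b-1}(N_\xi)=0\quad\text{for }b<\sum_i\varepsilon(\sigma_i,n_i).\tag{4}$$
The sum is at least $e$, so $N_\xi$ is $(e-2)$-connected. Now apply Lemma 2.1 to each pair $(P_r,P_{r+1})$. ∎

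Take $W=P:=SP^nX$ and write $B=B^d(X,n)$. By Lemma 2.2 we may always take $e\ge3$. So $B$ is connected and $\pi_1B\cong\pi_1P\cong H_1(X)$. The last isomorphism is classical (see [KT]); it sends a loop to the sum of the paths traced by its points.

Let a tilde denote the preimage in the universal cover of $P$. For $e\ge3$ as in Proposition 2.3, the relative Hurewicz theorem gives
$$\pi_e(P,B)\cong H_e(\tilde P,\tilde B).\tag{5}$$
Lemma 2.1 also applies in the cover. The sequences of the triples $(\tilde P_r,\tilde P_{r+1},\tilde B)$ therefore give exact sequences
$$H_e(\tilde P_{r+1},\tilde B)\to H_e(\tilde P_r,\tilde B)\to H_0(\tilde S_r;\mathcal G)\to0.\tag{6}$$
By (4), the stalk $\mathcal G_\xi$ vanishes unless $\sum_i\varepsilon(\sigma_i,n_i)=e$.

## 3. The lowest homology of a symmetric smash power

For a finite connected pointed complex $Y$ and a prime $p$, put
$$A(Y)=\bigoplus_{j\ge0}\tilde H^*(\overline{SP}^jY;\mathbb F_p).$$
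This is graded by degree and by the *weight* $j$. We use three classical facts.

**(F1)** The bigraded vector space $A(Y)$ depends only on $\tilde H_*(Y;\mathbb F_p)$ ([D1]; see also [AB, §9.1]). Since $\overline{SP}^j(Y\vee Y')=\bigvee_i\overline{SP}^iY\wedge\overline{SP}^{j-i}Y'$, it follows that
$$A(Y)\cong\bigotimes_aA(S^a)^{\otimes b_a},\qquad b_a=\dim\tilde H_a(Y;\mathbb F_p).$$

**(F2)** Since $SP^jS^1\simeq S^1$, the space $A(S^1)$ is additively an exterior algebra on one class of degree 1 and weight 1. Since $SP^jS^2=\mathbb{CP}^j$, the space $A(S^2)$ is additively a polynomial algebra on one class $z$ of degree 2 and weight 1.

**(F3)** For $a\ge3$, the ring $H^*(SP^\infty S^a;\mathbb F_p)=H^*(K(\mathbb Z,a);\mathbb F_p)$ is free graded-commutative (polynomial if $p=2$) on the Cartan–Serre generators $\theta\iota$. Here $\theta$ runs over the admissible Steenrod monomials that do not end in a Bockstein and satisfy the usual excess condition. Give $\theta\iota$ weight $p^h$ if $\theta$ contains $h$ reduced powers (squares if $p=2$), and let weights add under products. Nakaoka's theorem ([N]; see also [M]) says that restriction to $SP^jS^a$ is onto, with kernel spanned by the monomials of weight greater than $j$. So the monomials of weight $j$ give a basis of $\tilde H^*(\overline{SP}^jS^a;\mathbb F_p)$.

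Define the *surplus* of a monomial to be its degree minus twice its weight. For $a\ge3$, admissibility shows that the unique generator of weight $p^h$ and least degree is
$$u_h=\mathcal P^{p^{h-1}}\cdots\mathcal P^p\mathcal P^1\iota\quad(p\text{ odd}),\qquad u_h=Sq^{2^h}\cdots Sq^4Sq^2\iota\quad(p=2).$$
It has surplus $a-2$. The only generator of weight 1 is $u_0=\iota$. For $p$ odd and $h\ge1$, the Bockstein $\beta u_h$ is a generator of weight $p^h$ and surplus $a-1$.

Let $\operatorname{bot}_jY$ be the lowest degree in which $\tilde H_*(\overline{SP}^jY)$ is nonzero. By universal coefficients, it is the least degree of a nonzero monomial of weight $j$, taken over all primes.

**Lemma 3.1.**

1. *If $\tilde H_i(Y)=0$ for $i<a$, where $a\ge2$, then $\operatorname{bot}_jY\ge2j+(a-2)s(j)$. Equality holds for a wedge of at least $j$ copies of $S^a$.*
2. *For $m,j\ge2$, we have $\operatorname{bot}_jS^m=m+\mu_m(j)$.*
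3. *If $H_1(Y)=\mathbb Z^b$, then $\operatorname{bot}_jY\ge\max\{j,2j-b\}$. Equality holds if $j\le b$ or $Y\simeq S^2\vee\bigvee^bS^1$. If $Y\simeq\bigvee^bS^1$ and $j>b$, then $\operatorname{bot}_jY=\infty$.*

The bound in part 1 with $s(j)$ replaced by 1, and the bound in part 3 for 2-complexes, appear in [K2].

*Proof.* (1) Every generator has $p$-power weight and surplus at least $a-2\ge0$. A monomial of weight $j$ has at least $s_p(j)$ factors. This gives the bound. For equality when $a\ge3$, write $j$ as a sum of $s(j)$ powers of one prime, and multiply the corresponding classes $u_h$, taken from different spheres. When $a=2$, use $z^j$.

(2) The case $m=2$ is (F2). Let $m\ge3$, and let $j=\sum a_hp^h$ in base $p$. If $p=2$ or $m$ is even, the monomial $\prod u_h^{a_h}$ is nonzero and has the least possible surplus $(m-2)s_p(j)$. Note that $s_2(j)=t_2(j)$.

Now let $m$ and $p$ be odd. Then the $u_h$ are exterior and the $\beta u_h$ are polynomial. Since $u_0^2=0$, there are no nonzero monomials of weight $j$ unless $a_0\le1$, that is, unless $p\mid j(j-1)$. A nonzero monomial with $b_h$ factors of weight $p^h$ has surplus at least
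$$(m-1)\sum_h b_h-\#\{h:b_h>0\}.$$
A carry, which replaces $p$ terms $p^h$ by one term $p^{h+1}$, lowers this expression by at least $(m-1)(p-1)-1>0$. So the surplus is at least $(m-1)s_p(j)-t_p(j)$. When $a_0\le1$, this value is attained by $\prod_{a_h>0}u_h(\beta u_h)^{a_h-1}$. Minimizing over $p$ gives the formula.

(3) The only generators of negative surplus are the $b$ exterior generators of degree 1, each of surplus $-1$. This gives the bound. Products of these with powers of $z$ give the equalities. For a wedge of circles there are no other generators. ∎

**Lemma 3.2.** *Let $j=d+1$ and $k\ge2$. The map*
$$\mathbb Z=H_{2d}(SP^j\mathbb R^2,B^d(\mathbb R^2,j))\longrightarrow H_{2d}(SP^j\mathbb R^k,B^d(\mathbb R^k,j))$$
*is onto. If $j$ is a prime power, it is nonzero.*

*Proof.* We may assume $k\ge3$. Under (2), the inclusion $\mathbb R^{k-2}\times SP^j\mathbb R^2\to SP^j\mathbb R^k$ is the identity of $\mathbb R^k$ times the cone on the inclusion of links. So by (3) our map is the map induced in degree $2d+k$ by
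$$S^{2d+k}=S^{k-2}\wedge\overline{SP}^jS^2\longrightarrow\overline{SP}^jS^k .$$
Let $G=\tilde H_{2d+k}(\overline{SP}^jS^k)$. By Lemma 3.1(1) there is no lower reduced homology, and $G=0$ unless $j$ is a prime power.

Let $j=p^h$. In degree $2d+k$ the mod $p$ cohomology is spanned by $u_h$. For any other prime $\ell$ the mod $\ell$ cohomology in this degree vanishes, because $s_\ell(j)\ge2$. Hence $G$ is a nonzero cyclic $p$-group.

The map of spaces above is a filtration quotient of
$$S^{k-2}\wedge SP^\infty S^2\to SP^\infty S^k,\qquad y\wedge\sum x_i\mapsto\sum y\wedge x_i .$$
This pulls $\iota$ back to the suspension of $z$. It therefore pulls $u_h$ back to the suspension of $z^{p^h}=z^j$. So $u_h$ is nonzero on the image of the fundamental class, and that image generates $G$. ∎

## 4. Detecting the first relative class

The following is a relative form of the transfer for symmetric products; compare [D2].

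**Lemma 4.1.** *Let $2\le j\le n$, and let $Z$ be a closed subset of the diagonal $\{jx:x\in X\}\subset SP^jX$. Let $w\in H^e(SP^jX,SP^jX-Z;G)$, with $G$ finitely generated. There is a class*
$$\hat w\in H^e(SP^nX,B^{j-1}(X,n);G)$$
*with the following property. For every open $V\subset X$ and all distinct $y_1,\dots,y_{n-j}\notin V$, the map*
$$(SP^jV,B^{j-1}(V,j))\to(SP^nX,B^{j-1}(X,n)),\qquad\eta\mapsto\eta+\textstyle\sum y_i,$$
*pulls $\hat w$ back to the restriction of $w$.*

*Proof.* Choose a topological abelian group $K$ of type $K(G,e)$. The spaces involved are polyhedra. So $w$ is represented by a map $f:SP^jX\to K$ together with a null-homotopy $f_t$ of its restriction to $SP^jX-Z$. Put
$$\hat f(x_1+\dots+x_n)=\sum_{I\subset\{1,\dots,n\},\ |I|=j}f\Big(\sum_{i\in I}x_i\Big).$$
The same formula with $f_t$ gives a null-homotopy of $\hat f$ over $B^{j-1}(X,n)$. These data define $\hat w$.

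Evaluate on $\eta+\sum y_i$. One term is $f(\eta)$. Every other term involves some $y_i$ with multiplicity one, so its argument lies outside $Z$ for all $\eta\in SP^jV$. The null-homotopy of the sum of these other terms thus extends over all of $SP^jV$, and that sum represents the zero relative class. ∎

**Proposition 4.2.** *Suppose that $e=\min\{\varepsilon(\sigma',j'):\sigma'\text{ a stratum},\ d<j'\le n\}$ is finite and is attained at $(\sigma,j)$. Suppose also that $\sigma$ is a vertex, or that $X$ is itself a chart $\mathbb R^k\times CL$ with axis $\sigma$. Then $c(X,d,n)=e$.*

*Proof.* Proposition 2.3 gives $c\ge e$.

The set $Z=\{jx:x\in\sigma\}$ is closed and contractible. By Lemma 2.1,
$$H_e(SP^jX,SP^jX-Z)=G:=\tilde H_{e-1}(N_{\sigma,j})\ne0 .$$
Choose $w\in H^e(SP^jX,SP^jX-Z;G)$ evaluating to the identity of $G$.

Let $V$ be a small chart at a point of $\sigma$, with infinite complement. Then $H_e(SP^jV,SP^jV-Z)\to G$ is an isomorphism. Proposition 2.3, with $j$ in place of $n$, gives $H_{e-1}(SP^jV-Z,B^d(V,j))=0$. Therefore evaluation of $w$ maps $H_e(SP^jV,B^d(V,j))$ onto $G$.

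By Lemma 4.1 this surjection factors through $H_e(SP^nX,B^d(X,n))$. That group is therefore nonzero, and the pair is not $e$-connected. ∎

## 5. Proofs of Theorems A and D

Let $\sigma$ be a stratum of dimension $k$. Let $a$ be the lowest degree in which $\tilde H_*(Y_\sigma)$ is nonzero. If there is no such degree, then $\varepsilon(\sigma,j)=\infty$ for all $j\geq1$ and $\sigma$ can be ignored. We have $a\ge k$, with equality exactly when the link of $\sigma$ is empty. If $a\ge2$, then (3) and Lemma 3.1(1) give, for all $j\ge1$,
$$\varepsilon(\sigma,j)\ \ge\ 2(j-1)+(a-2)(s(j)-1)+(a-k).\tag{7}$$

**Proof of Theorem A.** Here $a\ge m$. We claim that $\varepsilon(\sigma,j)\ge\kappa_m(j)$ for $j\ge2$.

- If $a>k$, then (7) gives $\varepsilon\ge\lambda_m(j)+1$.
- If $a=k=m$, then $Y_\sigma=S^m$, and $\varepsilon=\mu_m(j)$ by Lemma 3.1(2).
- If $a=k>m$ and $s(j)\ge2$, then (7) gives $\varepsilon\ge\lambda_m(j)+1$.
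- If $a=k>m$ and $s(j)=1$, then (7) gives $\varepsilon\ge2(j-1)=\mu_m(j)$.

Proposition 2.3 now gives the lower bound.

For sharpness, let $j\in(d,n]$ minimize $\kappa_m$. If $\kappa_m(j)=\mu_m(j)$, take $U=\mathbb R^m$. Otherwise take $U=\mathbb R^{m-1}\times CL$, where $L$ consists of $n+1$ points. In the second case the axis $\sigma$ has $Y_\sigma\simeq\bigvee^nS^m$, so $\varepsilon(\sigma,j)=\lambda_m(j)+1$ by Lemma 3.1(1). In both cases $U$ has depth $m$, and Proposition 4.2 gives $c(U,d,n)=\kappa_m(j)$.

Finally, $U$ is an open cone. The corresponding closed cone $\bar U$ is a contractible finite complex of depth $m$. Shrinking $\bar U$ into $U$ through embeddings shows that $B^d(U,n)\simeq B^d(\bar U,n)$. Both symmetric products are contractible, so $c(\bar U,d,n)=\kappa_m(j)$. ∎

**Remark 5.1.** Fix $K$. The number of $j\le x$ with $s(j)\le K$ is $o(x)$. Indeed, the primes $p\le\sqrt x$ contribute $O(\sqrt x\log^Kx)$ such integers. Each prime in $(\sqrt x,x]$ contributes at most $(K+1)^2$, and larger primes contribute only $j\le K$.

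So for $d$ in a set of density one, $s(j)>K$ whenever $d<j\le d+K$. For these $d$, Theorem A gives $c(X,d,n)\ge2d+K$ for every $n$ and every $X$ of depth at least 3.

**Proof of Theorem D.** Let $j>d$. If $\sigma$ has positive dimension, then either $Y_\sigma=S^1$ or $H_1(Y_\sigma)=0$. In the first case $\varepsilon(\sigma,j)=\infty$. In the second, (7) gives $\varepsilon(\sigma,j)\ge2d$.

If $\sigma$ is a vertex of valence $b+1$, then $H_1(Y_\sigma)=\mathbb Z^b$. Lemma 3.1(3) gives
$$\varepsilon(\sigma,j)\ge\max\{j,2j-b\}\ge\max\{d+1,2d+2-b\}.$$
Proposition 2.3 yields the lower bounds in parts 1 and 2.

A vertex of valence at least $d+2$ has $\varepsilon(\sigma,d+1)=d+1$, so $c=d+1$ by Proposition 4.2. If there is no such vertex, part 2 with $v=d+1$ gives $c\ge d+2$. This proves part 1.

The apex of the cone in part 2 has $Y_\sigma\simeq S^2\vee\bigvee^{v-1}S^1$. Hence $\varepsilon(\sigma,d+1)=\max\{d+1,2d+3-v\}$, and Proposition 4.2 gives equality.

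In part 3 every $Y_\sigma$ is homotopy equivalent to a wedge of at most $d$ circles. So $\varepsilon(\sigma,j)=\infty$ for all $j>d$, and Proposition 2.3 and Whitehead's theorem apply. ∎

**Example 5.2 (a direct check that (1) fails).** Let $X$ be the star with four edges, that is, the cone on a four-point set $L$. For $i=2,3$, the complement of the thin diagonal in $X^i$ is equivariantly homotopy equivalent to $L^{*i}$ with its four diagonal open top simplices removed. The Euler characteristics are
$$8-12=-4\quad(i=2),\qquad 12-48+60=24\quad(i=3).$$
In the space for $i=3$, a transposition fixes a copy of the space for $i=2$, and a 3-cycle fixes nothing. Hence
$$\chi(B^2(X,3))=\tfrac16\,(24-3\cdot4)=2 .$$
The space $B^2(X,3)$ is connected and has the homotopy type of a 2-complex, so $H_2(B^2(X,3))\ne0$. But $SP^3X$ is contractible, so (1) would make $B^2(X,3)$ 2-connected.

## 6. Proof of Theorem B

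Regard $M$ as a single stratum. Then $\varepsilon(M,1)=0$, and $\varepsilon(M,j)=\mu_m(j)>0$ for $j\ge2$. So $c\ge e$ by Proposition 2.3. Some $G_j$ with $d<j\le n$ is nonzero, so it suffices to compute the group (5).

Fix $j\in(d,n]$ and apply Lemma 2.1 to the diagonal $M\subset SP^jM$. The local system has stalk $G_j$. It is trivial: $M$ is orientable, and an orientation-preserving PL embedding of an $m$-ball in $\mathbb R^m$ is isotopic to the standard one. Thus $H_e(SP^jM,B^{j-1}(M,j))=G_j$. Choose a cohomology class $w_j$ evaluating to the identity, and let
$$\hat w_j\in H^e(P,B^{j-1}(M,n);G_j)$$
be given by Lemma 4.1.

By (4), the stalks in (6) vanish except on the sets $T_j$ of points with multiplicities $(j,1,\dots,1)$, where $d<j\le n$. The set $T_j$ is open and closed in $S_{r_j}$, where $r_j=(m+1)(n-j+1)$. Put
$$Q_j=H_e(\tilde P_{r_j},\tilde P_{r_j+1})=H_0(\tilde T_j;\mathcal G).$$
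Since $P_{r_j+1}\subset B^{j-1}(M,n)$, the class $\hat w_j$ defines a map $Q_j\to G_j$. By Lemma 4.1 it is an isomorphism on each stalk. So $Q_j$ is a sum of copies of $G_j$, one for each component of $\tilde T_j$.

The space $T_j$ is connected because $m\ge2$. If $j<n$, moving a point of multiplicity one around loops shows that $\pi_1T_j\to H$ is onto. Then $\tilde T_j$ is connected and $\hat w_j:Q_j\to G_j$ is an isomorphism. If $j=n$, then $T_n=M$ and the image of $\pi_1T_n$ is $nH$. Hence $Q_n=\bigoplus_{H/nH}G_n$.

Let $F_j$ be the image of $H_e(\tilde P_{r_j},\tilde B)$ in $H_e(\tilde P,\tilde B)$, and put $F_d=0$. Since $P_{r_n}=P$, the group $F_n$ is all of $H_e(\tilde P,\tilde B)$. By (6) there are surjections $Q_j\to F_j/F_{j-1}$, and the one for $j=n$ is an isomorphism.

For $j<n$, the homomorphism $\hat w_j:F_n\to G_j$ vanishes on $F_{j-1}$, and the composite $Q_j\to F_j/F_{j-1}\to G_j$ is an isomorphism. So $\hat w_j$ identifies $F_j/F_{j-1}$ with $G_j$. The map
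$$(\hat w_{d+1},\dots,\hat w_{n-1},\text{projection}):F_n\longrightarrow\bigoplus_{d<j<n}G_j\oplus Q_n$$
is therefore triangular with isomorphisms on the diagonal. Hence it is an isomorphism. ∎

## 7. Proof of Theorem C

Put $j=d+1$ and $g=\gcd\{\binom ja:0<a<j\}$. It is classical that $g=p$ if $j$ is a power of the prime $p$, and $g=1$ otherwise. By (7), Proposition 2.3 applies with $e=2d$. So $(P,B)$ is $(2d-1)$-connected, and we must study
$$\Pi=\pi_{2d}(P,B)=H_{2d}(\tilde P,\tilde B).$$

Subdivide $X$ barycentrically. Since there are no local cut points, every edge lies in a triangle and every vertex link is connected. We need the following facts.

- **(i)** Any two triangles are joined by a chain of triangles in which consecutive ones share an edge.
- **(ii)** For finite $F\subset X$, the space $X-F$ is path connected and $H_1(X-F)\to H_1(X)$ is onto.
- **(iii)** The complement of any three closed simplices is infinite.
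- **(iv)** Some edge lies in three triangles.

Facts (i) and (ii) follow from the absence of local cut points, and (iii) from the subdivision. If (iv) failed, $X$ would be 2-dimensional with every vertex link an arc or a circle, so it would be a surface.

**Planar classes.** Let $D\subset\mathbb C$ be the closed unit disc and $f:D\to X$ an embedding. Let $y_1,\dots,y_{n-j}$ be distinct points different from $f(0)$. For a small open disc $D'$ about $0$, the formula $\eta\mapsto f_*\eta+\sum y_i$ defines a map
$$(SP^jD',B^d(D',j))\to(P,B).$$
A lift to $\tilde P$ sends the generator of $H_{2d}(SP^jD',B^d(D',j))=\mathbb Z$ to an element of $\Pi$. This element is independent of $D'$. It is unchanged by continuous deformations of $f$, the $y_i$ and the lift, provided $f(0),y_1,\dots,y_{n-j}$ stay distinct. We call it *planar* if $f$ is an affine map into a closed simplex.

**Step 1: planar classes generate $\Pi$.** By (4) and (7), a stalk $\mathcal G_\xi$ in (6) can be nonzero only if $\xi=jx+y_1+\dots+y_{n-j}$, with all the points distinct and lying in open maximal simplices. For such $\xi\in S_r$ we have $W_\xi-S_r=W_\xi\cap B$. The stalk is $H_{2d}(SP^jV,B^d(V,j))$, where $V$ is a small ball about $x$ of dimension at least 2.

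By Lemma 3.2 the stalk is generated by the class of an affine disc in $V$. This class already lies in $H_{2d}(\tilde P_r,\tilde B)$. Descending induction on $r$ in (6) proves the claim.

**Step 2: planar classes agree up to sign and deck transformations.** Two affine discs in one simplex are joined by a path of affine discs, after possibly precomposing one of them with complex conjugation. Conjugation changes the class by at most a sign. If two triangles share an edge, a small disc can be slid from one to the other inside their union. By (i), these moves connect any two affine discs.

Before each move, use (ii) and (iii) to push the $y_i$ out of the simplices involved. At the end, use (ii) to move them to any prescribed positions. This proves the claim.

If $n>j$, moving $y_1$ around loops realizes every deck transformation, by (ii). Hence **$\Pi$ is cyclic, generated by any planar class, if $n>j$ or $H_1(X)=0$.**

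**Step 3: $g\Pi=0$.** By (iv), choose open triangles $\tau_1,\tau_2,\tau$ with a common open edge $\sigma$. Choose the $y_i$ outside their closures. The sets $E_i=\tau_i\cup\sigma\cup\tau$, for $i=1,2$, are homeomorphic to planes. Their intersection is homeomorphic to a closed half-plane.

Fix $0<a<j$ and consider
$$R=SP^aE_1\times SP^{j-a}E_2\cong\mathbb R^{2j}\longrightarrow P,\qquad(\eta_1,\eta_2)\mapsto\eta_1+\eta_2+\textstyle\sum y_i .$$
This map lifts to $\tilde P$. The preimage of $P-B$ is the closed set
$$Z=\{(ax,(j-a)x):x\in E_1\cap E_2\},$$
which is homeomorphic to a closed half-plane. Alexander duality gives $H_i(R,R-Z)\cong H_c^{2j-i}(Z)=0$ for all $i$.

Restrict the map to $R'=SP^a\tau\times SP^{j-a}\tau$. It then factors through the addition map $R'\to SP^j\tau$. Identify $\tau$ with $\mathbb C$ and split off the centre of mass. Addition becomes $\mathrm{id}_{\mathbb C}\times\phi$, where $\phi:\mathbb C^d\to\mathbb C^d$ is given by multiplication of monic polynomials.

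The map $\phi$ is proper and holomorphic, $\phi^{-1}(0)=\{0\}$, and its generic fibre has $\binom ja$ points. So
$$\mathbb Z=H_{2d}(R',R'-Z)\longrightarrow H_{2d}(SP^j\tau,B^d(\tau,j))=\mathbb Z$$
is multiplication by $\binom ja$. The generator on the right maps, up to sign, to a planar class $\gamma\in\Pi$. The composite from the left factors through $H_{2d}(R,R-Z)=0$. Hence $\binom ja\gamma=0$ for all $0<a<j$. By Steps 1 and 2, $g\Pi=0$.

If $j$ is not a prime power, this gives $\Pi=0$ and proves part 1.

**Step 4: splitting.** Let $j=p^h$. Choose an injective map $X\to\mathbb R^N$ that is affine on each simplex, and put $G=H_{2d}(SP^j\mathbb R^N,B^d(\mathbb R^N,j))$. Let $w$ be a cohomology class of this pair evaluating to the identity of $G$, and let $\hat w$ be given by Lemma 4.1. Since $SP^n\mathbb R^N$ is contractible, we can form the composite
$$\psi:\pi_{2d-1}B\to H_{2d-1}(B^d(\mathbb R^N,n))\cong H_{2d}(SP^n\mathbb R^N,B^d(\mathbb R^N,n))\xrightarrow{\ \hat w\ }G .$$
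Consider the exact sequence
$$\Pi\xrightarrow{\ \partial\ }\pi_{2d-1}B\to\pi_{2d-1}P\to0 .$$
For a planar class $\gamma$, Lemma 4.1 shows that $\psi\partial\gamma$ is the class of an affine disc in $\mathbb R^N$. By Lemma 3.2 it is nonzero and generates $G$. Thus $\partial\ne0$, and $G=\mathbb Z/p$ by Step 3.

If $n>j$ or $H_1(X)=0$, then $\Pi$ is cyclic and killed by $p$. So $\psi\partial$ is an isomorphism, and $\pi_{2d-1}B\cong\pi_{2d-1}P\oplus\mathbb Z/p$. This proves part 2.

**Proof of part 3.** Let $m\ge2(q-d)+1$ be the depth. For $d<i<q$ we have $s(i)\ge2$, so (7) gives
$$\varepsilon(\sigma,i)\ge2d+m-2\ge2q-1 .$$
Apply Proposition 2.3 with $W=B^{q-1}(X,n)$. It shows that $B^d(X,n)\to B^{q-1}(X,n)$ is an isomorphism on homotopy groups through degree $2q-3$. Now apply part 2 with $q-1$ in place of $d$. ∎

## 8. Proof of Theorem E

Filter $X^n$ by rank, as in the proof of Proposition 2.3. The neighbourhoods are now $\prod V_i^{n_i}$. Each normal link along the removed set is a join having a factor
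$$N'=S^{k(j-1)-1}*L^{*j},\qquad j\ge d+1,$$
where $L$ is the link of a $k$-simplex $\sigma$. Joining with another polyhedron does not lower connectivity. So by Lemma 2.1 it suffices to show that $N'$ is $(md-2)$-connected.

As in (3), $\tilde H_{i-1}(N')\cong\tilde H_{i+k}(Y_\sigma^{\wedge j})$. The reduced homology of $Y_\sigma$ vanishes below $a=\max\{m,k\}$. Hence this group vanishes for $i<ja-k$, and $ja-k\ge(j-1)a\ge md$.

This finishes the proof if $md\le2$. It also does so if $L=\emptyset$, since $N'$ is then a sphere.

In the remaining cases $N'$ is simply connected, and the Hurewicz theorem applies. Indeed, $N'$ is a join of at least three nonempty spaces unless $k=0$ and $j=2$. In that case $d=1$ and $m\ge3$, so $L$ is connected and $L*L$ is simply connected. ∎
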